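\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\titlelabel{\thetitle.\quad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Counting Foils of Point-shifts on Unimodular Groups}
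\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A short, self-contained proof is given of the cardinality classification of the components
    of a point-shift on a unimodular group.
    One formula expresses the limiting density of the iterated images of a set of points
    through the sizes of its intersections with foils.
    Applied to two set inclusions, it shows that a finite foil has exactly one primeval point
    and an infinite foil has none.
    The classification is then read off from the orbits of a permutation.
    The argument also covers isomodular point-shifts on non-unimodular groups and
    vertex-shifts of unimodular networks.
\end{abstract}

\section{Introduction}

\subsection{Background}

A point-shift moves each point of a stationary point process to a point of the same process,
by a rule that commutes with translations.
Under iteration, trajectories merge and some points cease to be reached.
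The cardinality classification says that these two phenomena determine each other,
and that only three kinds of components can result.

The setting is that of~\cite{murphy}.
Let $\X$ be a locally compact second-countable Hausdorff group with identity $e$ and
left Haar measure $\lambda$.
Except in Section~\ref{sec:isomodular}, $\X$ is \textbf{unimodular}, so $\lambda$ is right-invariant as well.
Let $\{\theta_z\}_{z\in\X}$ be a measurable, measure-preserving left action of $\X$ on a
probability space $(\Omega,\mathcal{A},\Prob)$.
Let $\m$ be a simple point process on $\X$, viewed as a random locally finite set.
It is assumed that $\m$ has finite intensity, i.e.\ $\E\card(\m\cap K)<\infty$ for compact $K$,
and that it is \textbf{flow-adapted}, i.e.\ $\m(\theta_z\omega)=z\,\m(\omega)$.
A \textbf{point-shift} is a measurable $\HH:\Omega\times\X\to\X$ that almost surely sends $\m$ into $\m$
and satisfies
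\[
    \HH(\theta_z\omega,zx)=z\,\HH(\omega,x),\qquad \omega\in\Omega,\quad x,z\in\X.
\]
The argument $\omega$ is suppressed from now on.
The invariant null set on which $\HH(\m)\not\subseteq\m$ is discarded.

The classification is due to Baccelli and Haji-Mirsadeghi~\cite{BH} for $\X=\R^d$.
It was extended to unimodular networks by Baccelli, Haji-Mirsadeghi and Khezeli~\cite{BHK},
and to unimodular groups by Murphy~\cite{murphy}.
See~\cite{BK} for a recent use of it.
All three proofs are built on a selection principle, which forbids an invariant choice of finite
nonempty subsets of infinite sets, and they exclude the unwanted kinds of components one at a time.
In~\cite{murphy} the principle is invoked four times:
for cycles, for oldest finite foils, for primeval points in infinite foils, and for youngest foils.
That proof also needs a total order on the foils of an acyclic component,
a bijectivity criterion under the Palm measure of a subprocess, and K\"onig's lemma.

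\subsection{Results}

Theorem~\ref{thm:classification} below is the classification theorem of~\cite{murphy} in full.
What is offered here is a simpler proof, in which foils are counted instead of selected.
Write $\av{\cdot}$ for the mean total over the points of $\m$ in a fixed window,
and $L(X)$ for the foil of $X$. Precise definitions are in Section~\ref{sec:basics}.
Lemma~\ref{lem:count} states that every flow-adapted $A\subseteq\m$ satisfies
\[
    \lim_{n\to\infty}\av{\HH^n(A)}
    =\Big\langle X\mapsto\frac{1_A(X)}{\card(A\cap L(X))}\Big\rangle .
\]
Let $P$ be the set of primeval points, $I$ the union of the infinite foils, and
$M$ the union of the foils that miss $P$.
The formula is applied to the inclusions
\[
    P\subseteq\HH^n(P\setminus I)\cup\HH^n(I),
    \qquad
    \HH^n(M)\subseteq\HH^n(\m)\setminus P .
\]
The first shows that a primeval point has a finite foil, in which it is the only primeval point.
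The second shows that no finite foil misses $P$.
This is Proposition~\ref{prop:key}, and the rest is deterministic.
The selection principle, the order on foils and Palm calculus are not used.
Infinite components with a cycle, and components with both finite and infinite foils,
need no separate treatment.

Several ingredients are borrowed.
Lemma~\ref{lem:transport} is a case of the mass transport principle,
cf.~\cite{BLPS,last}, and its standard proof is included.
Lemma~\ref{lem:finite} and its proof come from~\cite{BH,murphy};
its pigeonhole step is all that remains of K\"onig's lemma.
The closest antecedent of Lemma~\ref{lem:count} is its case $A=\m$ on $\R^d$,
which belongs to the quantitative study of foils that follows the classification in~\cite{BH}.
The observation made here is that the formula for arbitrary $A$ already yields the classification.

Section~\ref{sec:basics} fixes notation, and Sections~\ref{sec:count} and~\ref{sec:classification}
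contain the proof.
Sections~\ref{sec:isomodular} and~\ref{sec:networks}, on which the proof does not depend,
carry it over to two other settings.

\section{Notation and mass transport}\label{sec:basics}

\begin{definition}
    The graph $G^\HH$ has vertex set $\m$ and one edge from each $X$ to $\HH(X)$.
    For $X\in\m$ and $n\geq0$, define:
    \begin{itemize}
        \item the \textbf{$n$-th descendants} $D_n(X):=\{Y\in\m:\HH^n(Y)=X\}$;
        \item the \textbf{$n$-th cousins} $L_n(X):=D_n(\HH^n(X))$, which increase with $n$;
        \item the \textbf{foil} $L(X):=\bigcup_n L_n(X)$;
        \item the \textbf{component} of $X$, consisting of the $Y\in\m$ with
            $\HH^j(Y)=\HH^k(X)$ for some $j,k\geq0$.
    \end{itemize}
    The foils partition each component.
    A foil $L$ has a \textbf{junior foil} if $\HH(Y)\in L$ for some $Y\in\m$, and that foil is then $L(Y)$.
    The sets $\HH^n(\m)$ decrease to the set
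    \[
        P:=\HH^\infty(\m):=\bigcap_n\HH^n(\m)
    \]
    of \textbf{primeval} points.
\end{definition}

Loops and pairs of opposite edges count as cycles.
Since all out-degrees are $1$, every cycle of $G^\HH$ is directed, i.e.\ it is a periodic orbit of $\HH$.

\begin{definition}
    A \textbf{weight} is a measurable $w:\Omega\times\X\to[0,\infty]$ with
    $w(\theta_z\omega,zx)=w(\omega,x)$ for all $\omega,x,z$.
    Only its values on $\m$ matter.
    Fix a compact neighborhood $B=B^{-1}$ of $e$.
    The \textbf{density} of $w$ is
    \[
        \av{w}:=\E\sum_{X\in\m\cap B}w(X).
    \]
    A random set $A\subseteq\m$ is \textbf{flow-adapted} if $1_A$ is a weight, and then $\av{A}:=\av{1_A}$.
\end{definition}

The density is an integral against a measure on $\Omega\times\X$ of total mass $\av{\m}<\infty$,
so bounded convergence applies to it.
All sets and weights below are obtained from $\m$ and $\HH$ by sums over $\m$ and countable operations,
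which preserve measurability and commute with the flow.

\begin{lemma}\label{lem:null}
    If $\av{w}=0$, then almost surely $w(X)=0$ for all $X\in\m$.
    If $\av{w}<\infty$, then almost surely $w(X)<\infty$ for all $X\in\m$.
\end{lemma}

\begin{proof}
    The law of $\sum_{X\in\m\cap zB}w(X)$ does not depend on $z$,
    and countably many sets $zB$ cover $\X$.
\end{proof}

\begin{lemma}[Mass Transport]\label{lem:transport}
    For a weight $w$ and $n\geq0$, let $w^{(n)}(Y):=\sum_{X\in D_n(Y)}w(X)$.
    Then $\av{w^{(n)}}=\av{w}$.
\end{lemma}

\begin{proof}
    For each $z\in\X$, invariance of $\Prob$ under $\theta_z$ gives
    \begin{equation}\label{eq:swap}
        \E\sum_{X\in\m}1_B(X)\,1_B(z^{-1}\HH^n(X))\,w(X)
        =\E\sum_{X\in\m}1_B(zX)\,1_B(\HH^n(X))\,w(X).
    \end{equation}
    Integrate over $z$.
    The sets $\{z:z^{-1}y\in B\}=yB$ and $\{z:zx\in B\}=Bx^{-1}$ both have measure
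    $\lambda(B)\in(0,\infty)$, the latter by unimodularity.
    By Tonelli's theorem the left side becomes $\lambda(B)\av{w}$
    and the right side becomes $\lambda(B)\av{w^{(n)}}$.
\end{proof}

\section{Point-shift Foliations}

\subsection{Counting Foils}\label{sec:count}

\begin{lemma}\label{lem:finite}
    Almost surely, all the sets $D_n(X)$ are finite and $\HH(P)=P$.
\end{lemma}

\begin{proof}
    With $w:=1$, Lemma~\ref{lem:transport} gives $\av{\card D_n}=\av{\m}<\infty$,
    so finiteness follows from Lemma~\ref{lem:null}.
    Clearly $\HH(P)\subseteq P$.
    If $X\in P$, the sets $D_1(X)\cap\HH^n(\m)$ are finite, nonempty and decreasing in $n$.
    They have a common point, which is a primeval preimage of $X$.
\end{proof}

For flow-adapted $A\subseteq\m$, define the weight
\[
    u_A(X):=\frac{1}{\card(A\cap L(X))}\quad\text{for }X\in A,
    \qquad u_A(X):=0\quad\text{otherwise},
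\]
where $1/\infty:=0$.
Thus a foil that meets $A$ in a finite nonempty set carries total weight $1$,
and every other foil carries none.

\begin{lemma}[Counting Formula]\label{lem:count}
    For every flow-adapted $A\subseteq\m$,
    \[
        \lim_{n\to\infty}\av{\HH^n(A)}=\av{u_A}.
    \]
\end{lemma}

\begin{proof}
    Define $w_n$ as $u_A$ was defined, with $L_n(X)$ in place of $L(X)$.
    If $Y\in\HH^n(A)$, then the points of the finite nonempty set $A\cap D_n(Y)$
    share a total $w_n$-weight of $1$ equally.
    For any other $Y$ this set is empty.
    Hence $w_n^{(n)}=1_{\HH^n(A)}$ almost surely, and Lemma~\ref{lem:transport} gives
    $\av{\HH^n(A)}=\av{w_n}$.
    Since $L_n(X)$ increases to $L(X)$, the weights $w_n\leq1$ decrease to $u_A$.
\end{proof}

\begin{proposition}\label{prop:key}
    Almost surely, every finite foil contains exactly one primeval point,
    and no infinite foil contains any.
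\end{proposition}

\begin{proof}
    Let $I$ be the union of the infinite foils, so that $u_I=0$, and let $F:=P\setminus I$.
    By Lemma~\ref{lem:finite},
    \[
        P=\HH^n(P)\subseteq\HH^n(F)\cup\HH^n(I).
    \]
    Take densities and let $n\to\infty$ to obtain $\av{P}\leq\av{u_F}+\av{u_I}=\av{u_F}$.
    But $u_F\leq1_P$, so Lemma~\ref{lem:null}, applied to $1_P-u_F$, shows that almost surely
    $u_F(X)=1$ for every $X\in P$.
    In other words, every primeval $X$ has a finite foil and is the only primeval point in it.

    Now let $M$ be the union of the foils that miss $P$.
    If $\HH^n(X)$ lies in $P=\HH^n(P)$, then $X$ has a primeval $n$-th cousin, so $X\notin M$.
    Therefore
    \[
        \HH^n(M)\subseteq\HH^n(\m)\setminus P .
    \]
    The right side decreases to $\emptyset$, so $\av{u_M}=0$.
    As $u_M(X)=1/\card L(X)$ on $M$, Lemma~\ref{lem:null} shows that almost surely
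    every foil that misses $P$ is infinite.
\end{proof}

\subsection{The Classification of Components}\label{sec:classification}

\begin{theorem}[Cardinality Classification]\label{thm:classification}
    Almost surely, every component $C$ of $G^\HH$ is of one of the following kinds.
    \begin{enumerate}
        \item \textbf{Class $\F/\F$:} $C$ and its foils are finite.
            There is exactly one cycle in $C$, its length is the number of foils of $C$,
            and its vertex set is $\HH^\infty(\m)\cap C$.
        \item \textbf{Class $\I/\F$:} $C$ is infinite and acyclic, and each of its foils is finite and has a junior foil.
            Up to a shift of the index, $C$ contains exactly one sequence $\{X_k\}_{k\in\Z}$ with
            $\HH(X_k)=X_{k+1}$ for all $k$, and the points of this bi-infinite path form $\HH^\infty(\m)\cap C$.
        \item \textbf{Class $\I/\I$:} $C$ is infinite and acyclic, each of its foils is infinite,
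            and $\HH^\infty(\m)\cap C=\emptyset$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Fix an outcome for which Lemma~\ref{lem:finite} and Proposition~\ref{prop:key} hold.
    Points with the same image share a foil, so $\HH$ is injective on $P$.
    Since $\HH(P)=P$, it permutes $P$.
    Every cycle and every bi-infinite path consists of primeval points,
    and is therefore an orbit of this permutation.

    If $C$ misses $P$, then $C$ has no cycle, and its foils are infinite by Proposition~\ref{prop:key}.
    This is class $\I/\I$.

    Otherwise, let $\{X_k\}_{k\in\Z}$ be the orbit of some $X_0\in P\cap C$ under the permutation.
    Each $Y\in C$ satisfies $\HH^j(Y)=X_k=\HH^j(X_{k-j})$ for some $j,k\geq0$, so $Y\in L(X_{k-j})$.
    Thus the foils of $C$ are the $L(X_k)$.
    By Proposition~\ref{prop:key}, $L(X_k)$ is finite and $X_k$ is its only primeval point.
    Consequently $P\cap C$ is this single orbit, and its points correspond one-to-one to the foils of $C$.

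    If the orbit has $n<\infty$ points, it is the only cycle of $C$, and $C$ is a union of $n$ finite foils.
    This is class $\F/\F$.
    If the orbit is infinite, then $C$ is infinite and has no cycle, the orbit is its only bi-infinite path,
    and $L(X_{k-1})$ is the junior foil of $L(X_k)$.
    This is class $\I/\F$.
\end{proof}

\subsection{Isomodular Point-shifts}\label{sec:isomodular}

Now let $\X$ have an arbitrary modular function $\Delta$, so that $\lambda(Kx)=\Delta(x)\lambda(K)$.
The classification can then fail, as an example on the $ax+b$ group in~\cite{murphy} shows.
Following that paper, call $\HH$ \textbf{isomodular} if almost surely $\Delta(\HH(X))=\Delta(X)$ for all $X\in\m$.

\begin{corollary}
    Proposition~\ref{prop:key} and Theorem~\ref{thm:classification} hold for every isomodular point-shift,
    whether or not $\X$ is unimodular.
\end{corollary}

\begin{proof}
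    Unimodularity entered only through Lemma~\ref{lem:transport}, which was applied only to weights $w\leq1$.
    For such $w$, integrate~\eqref{eq:swap} as before.
    Since $\lambda(BX^{-1})=\lambda(B)/\Delta(\HH^n(X))$ for $X\in\m$, the result is
    \[
        \av{w}=\E\sum_{Y\in\m\cap B}\frac{w^{(n)}(Y)}{\Delta(Y)}.
    \]
    The left side is finite and $\Delta$ is bounded on $B$.
    Hence the left-invariant measure $K\mapsto\E\sum_{Y\in\m\cap K}w^{(n)}(Y)$ is finite on $B$,
    and so on all compact sets.
    It therefore equals $c\lambda$ for some $c\geq0$, and
    \[
        \av{w}=c\int_B\frac{d\lambda}{\Delta}=c\lambda(B^{-1})=c\lambda(B)=\av{w^{(n)}}.\qedhere
    \]
\end{proof}

\section{Vertex-shifts of Unimodular Networks}\label{sec:networks}

Sections~\ref{sec:count} and~\ref{sec:classification} use the group only through
Lemmas~\ref{lem:null} and~\ref{lem:transport}.
Let $[\boldsymbol{G},\boldsymbol{o}]$ be a unimodular network~\cite{AL} and $f$ a vertex-shift~\cite{BHK}.
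Take as weights the nonnegative measurable functions of a rooted network,
and put $\av{w}:=\E\,w[\boldsymbol{G},\boldsymbol{o}]$.
Both lemmas then follow from the mass transport identity that defines unimodularity.
For Lemma~\ref{lem:transport}, let each vertex $x$ send mass $w[G,x]$ to $f^n(x)$.
For the first part of Lemma~\ref{lem:null}, let $x$ send that mass to every vertex;
the second part is the first one applied to $1_{w=\infty}$.

The same proof therefore gives the three classes of~\cite{BHK}.
Their supplementary statement that each finite foil contains exactly one vertex of the cycle or of the bi-infinite path
is Proposition~\ref{prop:key}.
In class $\I/\I$, each vertex $x$ has finitely many descendants,
because the sets $D_n(x)$ are finite and, $x$ not being primeval, eventually empty.

\end{document}
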